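\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Dup}{\mathbb{D}^{\uparrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two-parameter Sample Path Large Deviations for Many Server Queues with General Service Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bar Q_\lambda(t,y)$ count the customers who start service by time $t$ and finish after time $y$, in a first-come first-served queue with arrival rate of order $\lambda$. We prove a large deviations principle for $\bar Q_\lambda/\lambda$, jointly with the arrivals, in the uniform topology on $[0,T]\times[0,\infty)$. The number of servers may be proportional to $\lambda$ or infinite, and the waiting room may be absent, finite or infinite. The service times are positive with an arbitrary distribution. The arrivals need only satisfy a large deviations principle whose paths of finite cost are continuous, as every renewal process with positive interarrival times does. The rate function is the cost of the arrivals plus a relative entropy. This extends the theorem of Blanchet, Chen and Lam for infinite server queues to the $G/GI/n$ queue and to the Erlang loss model, and removes its regularity assumptions. We apply the result to saturated loss systems and to long queues.
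\end{abstract}

\section{Introduction}

The typical behavior of a queue with many servers and general service times is by now well understood. Fluid and diffusion limits are available for the infinite server queue \cite{KP97,PangWhitt10} and for the $G/GI/n$ queue \cite{Reed09,KR11}, and fluid limits are available for the loss model \cite{WC26}. In applications such as call centers and hospitals one also wants to know how a large backlog, or a large number of lost customers, comes about. This is a question of sample path large deviations, about which much less is known.

For infinitely many servers, Glynn \cite{Glynn95} treated the queue length at a fixed time and Zajic \cite{Zajic98} treated its sample paths under Poisson input. Blanchet, Chen and Lam \cite{BCL} then proved a large deviations principle (LDP) for the whole two-parameter state, in the uniform topology. Their theorem is our starting point. It assumes a continuous service time distribution and non-lattice renewal arrivals, with an exponential moment and a continuously differentiable limiting logarithmic moment generating function. Later work covers random environments \cite{JMTW16}, Cox arrivals in equilibrium \cite{DGC20} and Poisson shot noise \cite{BN15}.

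For finitely many servers, sample path LDPs are classical when the model is Markovian \cite{SW95}. With general service times, Blanchet and Lam \cite{BL14} found the decay rate of the steady-state loss probability. They use a coupling with the infinite server queue, which agrees with the loss system until the first loss. Puhalskii \cite{Puh24,Puh25} obtained moderate deviations for the $GI/GI/n$ queue near critical load, with a quadratic rate function. We know of no sample path LDP on the fluid scale, for either the delay or the loss model, that allows general service times.

Theorem \ref{main} provides such a principle. It improves on \cite{BCL} in three ways.
\begin{enumerate}
\item[i)] The number of servers may be finite, with a waiting room of any size. The theorem follows the system through periods in which all servers are busy, under any load.
\item[ii)] The service time distribution is arbitrary on $(0,\infty)$. It may have atoms, a singular part, or infinite mean.
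\item[iii)] The arrivals need not be renewal. If they are, the interarrival times may be lattice or heavy-tailed, and no differentiability is needed.
\end{enumerate}
We keep the finite horizon and the empty initial state of \cite{BCL}, and we do not consider abandonment.

The new difficulty is feedback. With finitely many servers, the times at which services start depend on earlier service times. Along a path of finite cost, the service time distribution is changed by a density that may be unbounded and may vary from one customer to the next. The resulting fluid equations are not Lipschitz, and the lower bound requires control of their solutions. When there is a waiting room, we prove uniqueness by combining monotonicity with conservation of work. When there is none, we approximate each solution by others for which uniqueness holds, using an estimate in total variation.

Several ingredients are borrowed. The state descriptor is that of \cite{BCL}. Driving a many server queue by the sequential empirical process of its service times goes back to \cite{KP97} and is used in \cite{Reed09,Puh24}, and large deviations for such processes are studied in \cite{DZajic95}. Our passage from the input to the state is a form of the extended contraction principle \cite{PW97,Garcia04}. Approximation by paths at which uniqueness holds is a known route to lower bounds; see, for example, \cite{BFW21}. Playing order preservation against a conserved quantity is in the spirit of \cite{CT80}.

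Section \ref{SecMain} describes the model and states the results. Section \ref{SecWait} proves the upper bound for all systems, and the lower bound for systems with a waiting room or infinitely many servers. Section \ref{SecLoss} proves the lower bound for loss systems. Renewal arrivals are treated in Section \ref{SecRenewal}, and Section \ref{SecExamples} contains two examples.

\section{Assumptions, Notation, and Main Result}\label{SecMain}

We first set up the model, then state the theorem and explain its rate function, and finally rewrite the queue in the form used in the proofs.

\subsection{Assumptions and Notation}\label{SubAssump}

Fix $T\in(0,\infty)$. Every LDP below has speed $\lambda\to\infty$. Let $\Dup$ be the Polish space of nonnegative, nondecreasing, right-continuous functions on $[0,T]$, with the Skorokhod $J_1$ topology. Recall that $J_1$ convergence to a continuous limit is uniform.

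\bigskip
\noindent\textbf{The arrival process.} Let $N_\lambda(t)$ be the number of arrivals in $[0,t]$. Simultaneous arrivals are allowed. We assume:
\begin{itemize}
\item[(A)] $N_\lambda/\lambda$ satisfies an LDP in $\Dup$ with a good rate function $I_A$, and $I_A(a)<\infty$ only if $a$ is continuous and $a(0)=0$.
\end{itemize}

\noindent\textbf{The service times.} The service times $V_1,V_2,\dots$ are i.i.d., take values in $(0,\infty)$, and are independent of $N_\lambda$. We write $F$ for both their law and their distribution function, and put $\bar F=1-F$. The $i$-th customer to enter service receives $V_i$. Whether a customer is admitted does not depend on that customer's service time, so this convention gives the same law as assigning service times on arrival.

\bigskip
\noindent\textbf{The servers and the waiting room.} There are $n_\lambda\le\infty$ servers and $m_\lambda\le\infty$ waiting places, with
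\[
n_\lambda/\lambda\to c\in(0,\infty],\qquad m_\lambda/\lambda\to b\in[0,\infty].
\]
The system starts empty. Service is first-come first-served and non-idling, and a customer who finds all $n_\lambda+m_\lambda$ places taken is lost. At any instant, departures are processed before arrivals.

\bigskip
\noindent\textbf{The two-parameter state.} Let $K_\lambda(t)$, $D_\lambda(t)$ and $R_\lambda(t)$ be the numbers of service starts, service completions and losses in $[0,t]$, and let $\tau_i$ be the time of the $i$-th service start. On $\mathcal D=[0,T]\times[0,\infty)$ define
\[
\bar Q_\lambda(t,y)=\sum_{i=1}^{K_\lambda(t)}1\{\tau_i+V_i>y\},\qquad Z_\lambda=(N_\lambda/\lambda,\ \bar Q_\lambda/\lambda).
\]
For $n_\lambda=\infty$, $\bar Q_\lambda$ is the process of \cite{BCL}. In general $K_\lambda(t)=\bar Q_\lambda(t,0)$ and $D_\lambda(t)=\bar Q_\lambda(t,0)-\bar Q_\lambda(t,t)$, while $\bar Q_\lambda(t,t+y)$ counts the customers in service with residual time above $y$.

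The number present is $X_\lambda=N_\lambda-R_\lambda-D_\lambda$. It never exceeds $n_\lambda+m_\lambda$, and $R_\lambda$ increases only when it equals this value. The number in service is $K_\lambda-D_\lambda=X_\lambda\wedge n_\lambda$. Hence
\begin{equation}\label{prelimit}
\begin{aligned}
R_\lambda(t)&=\sup_{s\le t}\,\bigl(N_\lambda(s)-D_\lambda(s)-n_\lambda-m_\lambda\bigr)^+,\\
K_\lambda(t)&=\min\{N_\lambda(t)-R_\lambda(t),\ n_\lambda+D_\lambda(t)\}.
\end{aligned}
\end{equation}

\noindent\textbf{The topological space.} Let $\mathcal Z$ be the space of pairs $(a,\bar q)$ of bounded functions on $[0,T]$ and $\mathcal D$, with the supremum norm $\|\cdot\|$. Since $\mathcal Z$ is not separable, we state upper bounds for the outer probability $P^*$ and lower bounds for the inner probability $P_*$. On measurable events both equal $P$.

\bigskip
\noindent\textbf{Relative entropy.} Let $h(w)=w\log w-w+1$. For Radon measures $\mu,\nu$, put $H(\mu|\nu)=\int h(\dd\mu/\dd\nu)\,\dd\nu$ if $\mu\ll\nu$, and $H(\mu|\nu)=\infty$ otherwise. For finite measures of equal mass this is the usual relative entropy. It is convex, and it does not increase when both measures are restricted to a set or are pushed through the same map or Markov kernel.

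\subsection{Statement of the Main Result}

Given a finite measure $\mu$ on $[0,T]\times(0,\infty)$, whose coordinates $(s,z)$ stand for the start and the length of a service, set
\[
\bar q_\mu(t,y)=\mu\{s\le t,\ s+z>y\},\qquad k(t)=\mu\{s\le t\},\qquad d(t)=\mu\{s+z\le t\}.
\]
The function $\bar q_\mu$ determines $\mu$. For $a\in\Dup$, call $(a,\mu)$ \emph{admissible} if $k$ is continuous, $k(0)=0$, and for all $t\in[0,T]$,
\begin{equation}\label{fluid}
k(t)=\min\{a(t)-r(t),\ c+d(t)\},\quad\text{where}\quad r(t)=\sup_{s\le t}\,\bigl(a(s)-d(s)-c-b\bigr)^+ .
\end{equation}
If $\bar q=\bar q_\mu$ for an admissible pair $(a,\mu)$, define
\begin{equation}\label{rate}
I(a,\bar q)=I_A(a)+H(\mu\,|\,\dd k\otimes F).
\end{equation}
At all other points of $\mathcal Z$ put $I=\infty$.

\begin{thm}\label{main}
Under the assumptions of Section \ref{SubAssump}, for every $c\in(0,\infty]$ and $b\in[0,\infty]$, the family $Z_\lambda$ satisfies an LDP in $(\mathcal Z,\|\cdot\|)$ with good rate function $I$. That is, $I$ has compact level sets, and for closed $C$ and open $O$,
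\begin{align}
\limsup_{\lambda\to\infty}\frac1\lambda\log P^*(Z_\lambda\in C)&\le-\inf_C I,\label{upper}\\
\liminf_{\lambda\to\infty}\frac1\lambda\log P_*(Z_\lambda\in O)&\ge-\inf_O I.\label{lower}
\end{align}
\end{thm}

An LDP for the arrivals is necessary here, since $N_\lambda/\lambda$ is a coordinate of $Z_\lambda$. Also, by the contraction principle, the departure process $D_\lambda$ again satisfies (A). The theorem therefore applies in turn to each station of a series of such queues with independent service times.

Now let $U_1,U_2,\dots$ be i.i.d.\ with values in $(0,\infty)$, and let $A_i=U_1+\dots+U_i$ and $A_0=0$. By \emph{renewal arrivals} we mean $N_\lambda(t)=\max\{i:A_i\le\lambda t\}$. Put
\[
\kappa(\gamma)=\log Ee^{\gamma U_1},\qquad \psi_N(\theta)=-\sup\{\gamma:\kappa(\gamma)\le-\theta\}.
\]
Since $\kappa(\gamma)\to\pm\infty$ as $\gamma\to\pm\infty$, the convex function $\psi_N$ is finite. It equals $-\kappa^{-1}(-\theta)$ whenever this inverse exists. Its Legendre transform is
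\begin{equation}\label{psistar}
\psi_N^*(w)=\sup_{\gamma:\,\kappa(\gamma)<\infty}\{\gamma-w\kappa(\gamma)\},\qquad w\ge0 .
\end{equation}

\begin{proposition}\label{renewal}
Renewal arrivals satisfy (A), with $I_A(a)=\int_0^T\psi_N^*(\dot a(t))\,\dd t$ if $a$ is absolutely continuous and $a(0)=0$, and $I_A(a)=\infty$ otherwise.
\end{proposition}

When $U_1$ has an exponential moment this is known \cite{PW97}. For one-dimensional results without that moment see \cite{Zamparo}. We include a proof that covers all cases.

\begin{corollary}\label{infinite}
If $n_\lambda=\infty$, then $\bar Q_\lambda/\lambda$ satisfies an LDP in the uniform topology on $\mathcal D$. The good rate function equals $I_A(k)+H(\mu|\dd k\otimes F)$ at $\bar q_\mu$, and is infinite at functions not of this form. For renewal arrivals, its value at $\bar q_\mu$ is
\begin{equation}\label{dual}
\sup_{\theta\in C_b(\mathcal D)}\left\{\int\theta\,\dd\mu-\int_0^T\psi_N\Bigl(\log\int e^{\theta(t,z)}F(\dd z)\Bigr)\dd t\right\}.
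\end{equation}
\end{corollary}

If $F$ has a density, a measure $\mu$ of finite cost has the density $-(\partial^2\bar q/\partial t\,\partial y)(t,t+z)$, and \eqref{dual} is the rate function in \cite[Theorem 1]{BCL}. If $F$ has no density, even the law of large numbers limit of $\mu$ need not have one, which is why we work with measures.

\subsubsection{Interpreting the Rate Function}

The following reasoning is heuristic and is not used in the proofs. About $\lambda\,\dd k(s)$ services begin during $[s,s+\dd s]$. By Sanov's theorem, their lengths have empirical law near $G_s$ with probability about $\exp\{-\lambda H(G_s|F)\,\dd k(s)\}$. Multiplying over $s$ gives the entropy in \eqref{rate}, with $\mu=\dd k(s)\,G_s(\dd z)$. The capacity of the system enters only through the constraint \eqref{fluid}.

This suggests the upper bound. For the lower bound one must also show that, once the arrivals and service times have been altered in this way, the queue really follows $k$ and not some other solution of the same equations. Most of our work concerns that point.

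\subsection{An Auxiliary Input Process}\label{SubInput}

Let $v(u)=\inf\{z:F(z)\ge u\}\in(0,\infty)$ for $0<u<1$, with $v(0)=0$ and $v(1)=\infty$. We may take $V_i=v(\xi_i)$, where the $\xi_i$ are i.i.d.\ uniform on $(0,1)$. Define
\[
L_\lambda=\frac1\lambda\sum_{i\ge1}\delta_{(i/\lambda,\,\xi_i)},\qquad W_\lambda=(N_\lambda/\lambda,\ L_\lambda).
\]
The measure $L_\lambda$ belongs to the set $\mathcal M$ of measures $\ell$ on $[0,\infty)\times[0,1]$ such that $\ell([0,x]\times[0,1])\le x$ for all $x$. In the vague topology $\mathcal M$ is compact and metrizable. We write $(x,u)$ for the coordinates, so that $x$ is a customer's scaled rank in the order of service. Put
\[
J(a,\ell)=I_A(a)+H(\ell|\Leb)
\]
if the first marginal of $\ell$ is Lebesgue measure, and $J(a,\ell)=\infty$ otherwise.

Extend each $k\in\Dup$ by $0$ to the left of $0$ and by $k(T)$ to the right of $T$. For $\ell\in\mathcal M$ define
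\begin{equation}\label{dq}
\begin{aligned}
d[k,\ell](t)&=\ell\{x\le k(t-v(u))\},&&t\in\mathbb R,\\
\bar q[k,\ell](t,y)&=\ell\{k(t\wedge(y-v(u)))<x\le k(t)\},&&(t,y)\in\mathcal D.
\end{aligned}
\end{equation}
For $x>0$ let $\tau_k(x)=\inf\{t:k(t)\ge x\}\in[0,T]\cup\{\infty\}$. Then $\tau_k(x)\le t$ if and only if $x\le k(t)$, so the sets in \eqref{dq} are, for $x>0$ and $0<u<1$,
\[
\{\tau_k(x)+v(u)\le t\}\quad\text{and}\quad\{\tau_k(x)\le t,\ \tau_k(x)+v(u)>y\}.
\]

We call $k\in\Dup$ a \emph{solution for} $(a,\ell,c,b)$ if \eqref{fluid} holds with $d=d[k,\ell]$. Continuity is not required. By \eqref{prelimit}, for every outcome, $K_\lambda/\lambda$ is a solution for $(W_\lambda,n_\lambda/\lambda,m_\lambda/\lambda)$, and $\bar Q_\lambda/\lambda=\bar q[K_\lambda/\lambda,L_\lambda]$. For the limiting values $c$ and $b$, let
\[
S(a,\ell)=\{\bar q[k,\ell]:\ k\text{ is a solution for }(a,\ell,c,b)\}.
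\]

\section{Systems with a Waiting Room}\label{SecWait}

We use four lemmas, whose proofs are at the end of the section. The first three hold for all $c$ and $b$.

\begin{lemma}\label{input}
$W_\lambda$ satisfies an LDP in $\Dup\times\mathcal M$ with good rate function $J$.
\end{lemma}

\begin{lemma}\label{compact}
Let $(a_j,\ell_j)\to(a,\ell)$ with $J(a,\ell)<\infty$, let $(c_j,b_j)\to(c,b)$, and let $k_j$ be a solution for $(a_j,\ell_j,c_j,b_j)$. Along a subsequence, $k_j$ converges uniformly to a continuous solution $k$ for $(a,\ell,c,b)$ with $k(0)=0$, and $\bar q[k_j,\ell_j]\to\bar q[k,\ell]$ uniformly on $\mathcal D$.
\end{lemma}

Taking a constant sequence shows that, when $J(a,\ell)<\infty$, every solution is continuous and starts at $0$. A solution also exists, because by Lemma \ref{input} such a point is a limit of possible values of $W_\lambda$.

\begin{lemma}\label{identify}
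$I(a,\bar q)=\inf\{J(a,\ell):\bar q\in S(a,\ell)\}$, and the infimum is attained when it is finite.
\end{lemma}

\begin{lemma}\label{unique}
If $b>0$ or $c=\infty$, and $J(a,\ell)<\infty$, there is only one solution for $(a,\ell,c,b)$.
\end{lemma}

\begin{thm}\label{general}
For all $c$ and $b$, the function $I$ has compact level sets and \eqref{upper} holds. Moreover, if $O$ is open and $\{a\}\times S(a,\ell)\subset O$, then
\begin{equation}\label{locallower}
\liminf_{\lambda\to\infty}\frac1\lambda\log P_*(Z_\lambda\in O)\ge-J(a,\ell).
\end{equation}
\end{thm}

\begin{proof}
Suppose $I(a_j,\bar q_j)\le\beta$. By Lemma \ref{identify}, $\bar q_j\in S(a_j,\ell_j)$ with $J(a_j,\ell_j)\le\beta$. Along a subsequence $(a_j,\ell_j)\to(a,\ell)$ with $J(a,\ell)\le\beta$, and $a_j\to a$ uniformly by (A). By Lemma \ref{compact}, along a further subsequence $\bar q_j\to\bar q\in S(a,\ell)$. Then $I(a,\bar q)\le\beta$, so the level sets are compact.

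Lemma \ref{compact} also gives the following property.
\begin{itemize}
\item[($\star$)] If $\lambda_j\to\infty$ and $\omega_j$ are outcomes with $W_{\lambda_j}(\omega_j)\to(a,\ell)$ and $J(a,\ell)<\infty$, then a subsequence of $Z_{\lambda_j}(\omega_j)$ converges to a point of $\{a\}\times S(a,\ell)$.
\end{itemize}

Let $C$ be closed, let $0\le\beta<\inf_CI$, and let $\mathcal K=\{J\le\beta\}$. There is $\eta>0$ such that, for large $\lambda$, $Z_\lambda\in C$ implies $\mathrm{dist}(W_\lambda,\mathcal K)\ge\eta$. Otherwise the compactness of $\mathcal K$ and ($\star$) would give a point of $C$ with $I\le\beta$. The set $\{\mathrm{dist}(\cdot,\mathcal K)\ge\eta\}$ is closed and $J>\beta$ on it. By Lemma \ref{input}, the left side of \eqref{upper} is at most $-\beta$. This proves \eqref{upper}.

For \eqref{locallower} we may assume $J(a,\ell)<\infty$. There is a neighborhood $\mathcal G$ of $(a,\ell)$ such that, for large $\lambda$, $W_\lambda\in\mathcal G$ implies $Z_\lambda\in O$. Otherwise ($\star$) would give a point of $\{a\}\times S(a,\ell)$ outside $O$. Now apply the lower bound of Lemma \ref{input} to $\mathcal G$.
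\end{proof}

\begin{corollary}\label{waiting}
Theorem \ref{main} holds if $b>0$ or $c=\infty$.
\end{corollary}

\begin{proof}
Let $(a,\bar q)\in O$ with $I(a,\bar q)<\infty$. By Lemmas \ref{identify} and \ref{unique}, there is $\ell$ with $J(a,\ell)=I(a,\bar q)$ and $S(a,\ell)=\{\bar q\}$. So \eqref{locallower} gives \eqref{lower}.
\end{proof}

\subsection{Proofs of Technical Results}

We recall the variational formula
\[
H(\mu|\nu)=\sup_f\Bigl\{\int f\,\dd\mu-\int(e^f-1)\,\dd\nu\Bigr\},
\]
where $f$ ranges over the continuous functions of compact support, or over the bounded continuous functions if both measures are finite. Suppose that $\nu=\nu_1\otimes\pi$ with $\pi$ a probability, and that $\mu$ has first marginal $\nu_1$. Put $\phi_f(s)=\log\int e^{f(s,\cdot)}\,\dd\pi$. Then
\begin{equation}\label{DV}
H(\mu|\nu)=\sup_f\Bigl\{\int f\,\dd\mu-\int\phi_f\,\dd\nu_1\Bigr\}.
\end{equation}
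Here $\le$ follows from $\log w\le w-1$, and $\ge$ follows by inserting $f-\phi_f$ in the previous formula. In both of our uses of \eqref{DV}, $f-\phi_f$ lies in the same class as $f$.

\begin{proof}[Proof of Lemma \ref{input}]
For continuous $f$ of compact support in $[0,\infty)\times[0,1]$, with $\pi$ uniform on $[0,1]$,
\[
\frac1\lambda\log E\exp\Bigl(\lambda\int f\,\dd L_\lambda\Bigr)=\frac1\lambda\sum_{i\ge1}\phi_f(i/\lambda)\longrightarrow\Lambda(f):=\int_0^\infty\phi_f(x)\,\dd x .
\]
An exponentially tight family in a locally convex Hausdorff space, whose limiting logarithmic moment generating function $\Lambda$ is finite and G\^ateaux differentiable, satisfies the LDP with good rate function $\Lambda^*$ \cite[Corollary 4.6.14]{DZ}. This applies to $L_\lambda$ in the space of signed Radon measures with the vague topology, since $\mathcal M$ is compact. If the first marginal of $\ell$ is not Lebesgue measure, functions $f$ of $x$ alone show that $\Lambda^*(\ell)=\infty$. Otherwise $\Lambda^*(\ell)=H(\ell|\Leb)$ by \eqref{DV}. Finally, independent families with good rate functions on Polish spaces satisfy the joint LDP with the sum of the rate functions \cite[Exercises 4.1.10 and 4.2.7]{DZ}.
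\end{proof}

\begin{proof}[Proof of Lemma \ref{compact}]
By (A), $a$ is continuous, $a(0)=0$ and $\|a_j-a\|\to0$. Choose $M>\sup_ja_j(T)$, so that $k_j\le a_j<M$. Write $d_j=d[k_j,\ell_j]$. Since $\ell\ll\Leb$,
\[
\varpi(\eta):=\sup\{\ell(B):B\subset[0,M]\times[0,1],\ \Leb(B)\le\eta\}\to0\quad\text{as }\eta\to0 .
\]

\emph{Step 1: uniform convergence on lower sets.} A Borel set $\Gamma\subset[0,M]\times[0,1]$ is a \emph{lower set} if it is closed under decreasing either coordinate. We claim that
\begin{equation}\label{lowersets}
\eps_j:=\sup_{\Gamma\text{ lower}}|\ell_j(\Gamma)-\ell(\Gamma)|\to0 .
\end{equation}
Partition the rectangle into a $p\times p$ grid of equal cells. Their boundaries are $\ell$-null, so $\ell_j(B)\to\ell(B)$ for each cell $B$. A lower set that meets a cell contains all cells strictly to the southwest of it. It therefore splits at most one cell on each of the $2p-1$ diagonals, and the split cells have total area at most $2M/p$. Thus $\limsup_j\eps_j\le\varpi(2M/p)$, and \eqref{lowersets} follows. Each set in \eqref{dq} is a lower set or the difference of two nested lower sets.

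\emph{Step 2: a limit and a bound on its jumps.} By Helly's theorem, along a subsequence $k_j\to k$ at all continuity points in $\mathbb R$ of some (extended) $k\in\Dup$. Put $d=d[k,\ell]$. Unless $t$ is the sum of a jump time of $k$ and an atom of $F$, the point $t-v(u)$ is a continuity point of $k$ for almost every $u$. For such $t$, dominated convergence and \eqref{lowersets} give $d_j(t)\to d(t)$. Only countably many $t$ are excluded.

Since the function $r$ in \eqref{fluid} is nondecreasing,
\[
k_j(t)-k_j(s)\le\max\{a_j(t)-a_j(s),\ d_j(t)-d_j(s)\},\qquad s<t .
\]
This holds on all of $\mathbb R$: for $s<0$ it follows from $k_j\le a_j$, and $k_j$ is constant after $T$. Let $j\to\infty$ with $s,t$ outside a countable set, and then shrink the interval. Because $a$ is continuous on $\mathbb R$, the jumps satisfy
\begin{equation}\label{jumps}
\Delta k(t)\le\Delta d(t)\qquad\text{for all }t .
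\end{equation}

\emph{Step 3: $k$ has no jumps.} Write $\tau=\tau_k$. The set $\{x:\tau(x)=s\}$ is an interval of length $\Delta k(s)$. Let $\mathcal J$ be the union of these intervals over the jump times $s$ of $k$. For fixed $s$ and $u$, the set $\{x\notin\mathcal J:\tau(x)=s-v(u)\}$ is Lebesgue-null. By Fubini's theorem and $\ell\ll\Leb$,
\[
\Delta d(s)=\ell\{x\in\mathcal J,\ \tau(x)+v(u)=s\}.
\]
Sum \eqref{jumps} over the jump times $s\le t$ of $k$. Using $v(u)>0$, and the fact that $\ell$ has Lebesgue first marginal, we obtain
\[
\sum_{s\le t}\Delta k(s)\le\ell\{x\in\mathcal J,\ \tau(x)+v(u)\le t\}\le\ell\{x\in\mathcal J,\ \tau(x)<t\}=\sum_{s<t}\Delta k(s).
\]
The sums are finite, so $\Delta k(t)=0$ for every $t$. In particular $k(0)=0$.

\emph{Step 4: conclusion.} The monotone functions $k_j$ converge pointwise to the continuous function $k$, hence uniformly. Replacing $k_j$ by $k$ changes each of the lower sets behind \eqref{dq} by a set of area at most $\|k_j-k\|$. Therefore
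\[
\|d_j-d\|\le\eps_j+\varpi(\|k_j-k\|),\qquad
\|\bar q[k_j,\ell_j]-\bar q[k,\ell]\|\le2\eps_j+2\varpi(\|k_j-k\|),
\]
and both bounds tend to $0$. The right sides in \eqref{fluid} are continuous in $(a,d)$ for the uniform norm, jointly with $(c,b)\in[0,\infty]^2$. So $k$ is a solution for $(a,\ell,c,b)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{identify}]
Let $k\in\Dup$ be continuous with $k(0)=0$. The map $\Phi_k(x,u)=(\tau_k(x),v(u))$ carries Lebesgue measure on $(0,k(T)]\times(0,1)$ to $\dd k\otimes F$. Let $\ell$ have Lebesgue first marginal, and let $\mu$ be the image under $\Phi_k$ of its restriction to this rectangle. Then $\mu$ has first marginal $\dd k$, $\bar q_\mu=\bar q[k,\ell]$, and $\mu\{s+z\le t\}=d[k,\ell](t)$. So $(a,\mu)$ is admissible exactly when $k$ is a solution for $(a,\ell,c,b)$. Also $H(\mu|\dd k\otimes F)\le H(\ell|\Leb)$. Since solutions are continuous when $J<\infty$, this proves $I(a,\bar q)\le J(a,\ell)$ for $\bar q\in S(a,\ell)$.

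Conversely, let $I(a,\bar q_\mu)<\infty$, and let $g$ be a density of $\mu$ with respect to $\dd k\otimes F$. After a change on a null set, $\int g(s,z)F(\dd z)=1$ for all $s$. Let $\ell$ have density $g\circ\Phi_k$ for $x\le k(T)$ and density $1$ for $x>k(T)$. Its first marginal is Lebesgue measure, its image is $\mu$, and $H(\ell|\Leb)=H(\mu|\dd k\otimes F)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unique}]
If $c=\infty$, then \eqref{fluid} reads $k=a$. So let $c<\infty$ and $b>0$. Let $k^1,k^2$ be solutions, with associated functions $d^i$ and $r^i$. All of these are continuous, because $k^i$ is continuous and $\ell\ll\Leb$. Let $[0,t_0]$ be the largest initial interval on which $k^1=k^2$, and suppose $t_0<T$. On this interval $d^1=d^2$ and $r^1=r^2$.

\emph{Step 1: removing the losses.} Put $\alpha=\max\{a-r^1,a-r^2\}$. We claim that for some $t_1\in(t_0,T]$,
\begin{equation}\label{delay}
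k^i=\min\{\alpha,\ c+d^i\}\quad\text{on }[0,t_1],\qquad i=1,2 .
\end{equation}
If $a-r^i-d^i<c+b$ at $t_0$, both $r^i$ stay constant for a while after $t_0$, so they still agree and \eqref{delay} holds. Otherwise $a-r^i-d^i=c+b>c$ at $t_0$. Then for a while $c+d^i<a-r^i\le\alpha$, and both sides of \eqref{delay} equal $c+d^i$.

\emph{Step 2: monotonicity.} Let $k^+=k^1\vee k^2$, $k^-=k^1\wedge k^2$ and $d^\pm=d[k^\pm,\ell]$. By \eqref{dq}, $d^-\le d^i\le d^+$. So \eqref{delay} gives $k^+\le\min\{\alpha,c+d^+\}$ and $k^-\ge\min\{\alpha,c+d^-\}$. Consequently, on $[0,t_1]$,
\begin{equation}\label{busy}
k^+-d^+\le\min\{\alpha-d^+,c\}\le\min\{\alpha-d^-,c\}\le k^--d^- .
\end{equation}
In words, the schedule that starts services earlier never has more busy servers.

\emph{Step 3: conservation of work.} Let $\tau^\pm=\tau_{k^\pm}$, so that $\tau^+\le\tau^-$. We have
\[
k^\pm(t)-d^\pm(t)=\ell\{\tau^\pm(x)\le t<\tau^\pm(x)+v(u)\}.
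\]
Multiply \eqref{busy} by $t_1-t$ and integrate over $[0,t_1]$. By Fubini's theorem,
\[
\int\varphi(\tau^+(x),v(u))\,\dd\ell\le\int\varphi(\tau^-(x),v(u))\,\dd\ell<\infty,
\]
where $\varphi(s,z)=\int_0^z(t_1-s-w)^+\,\dd w$. For $z>0$, the function $\varphi(\cdot,z)$ is strictly decreasing on $[0,t_1]$ and vanishes afterwards. Since $\tau^+\le\tau^-$, it follows that $\tau^+\wedge t_1=\tau^-\wedge t_1$ for Lebesgue-almost every $x$. If $k^-(t)<k^+(t)$ for some $t<t_1$, then $\tau^+(x)\le t<\tau^-(x)$ on the whole interval $(k^-(t),k^+(t)]$, which is impossible. Hence $k^1=k^2$ on $[0,t_1)$, contradicting the choice of $t_0$.
\end{proof}

\section{Systems without a Waiting Room}\label{SecLoss}

In this section $b=0$ and $c<\infty$. Write $\mathcal Rf(t)=\sup_{s\le t}f(s)^+$. Since $a-r-d\le c$, equation \eqref{fluid} becomes
\begin{equation}\label{loss}
k=a-r,\qquad r=\mathcal R(a-d-c).
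\end{equation}
Losses and service starts now interact at the same boundary, so Step 1 in the proof of Lemma \ref{unique} breaks down. We do not prove uniqueness for every input. Instead we remove the very short services, which puts a delay into the feedback, and show that this hardly changes the path or its cost.

The first lemma is a consequence of a standard monotonicity property of the reflection map; compare \cite{KW96}. The second is the main step.

\begin{lemma}\label{TV}
Let $f,g$ be continuous, with $f(0)=g(0)$ and $g-f$ of bounded variation. On each interval $[0,t]$, the total variation of $\mathcal Rg-\mathcal Rf$ is at most that of $g-f$.
\end{lemma}

\begin{lemma}\label{approx}
Let $I(a,\bar q)<\infty$. For each $\delta>0$ with $\bar F(\delta)>0$ there is $\ell^\delta\in\mathcal M$ such that $S(a,\ell^\delta)$ is a single point $\bar q^\delta$ and
\[
J(a,\ell^\delta)\le I(a,\bar q)-a(T)\log\bar F(\delta).
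\]
Moreover, $\|\bar q^\delta-\bar q\|\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{general} and Corollary \ref{waiting}, only \eqref{lower} for $b=0$ and $c<\infty$ remains. Let $(a,\bar q)\in O$ with $I(a,\bar q)<\infty$. For small $\delta$, Lemma \ref{approx} gives $\{a\}\times S(a,\ell^\delta)\subset O$. Apply \eqref{locallower} and let $\delta\to0$, noting that $\bar F(\delta)\to1$.
\end{proof}

\subsection{Proofs of Technical Results}

\begin{proof}[Proof of Lemma \ref{TV}]
For $s<t$,
\begin{equation}\label{increment}
\mathcal Rf(t)-\mathcal Rf(s)=\Bigl(\sup_{s\le s'\le t}\{f(s')-f(s)\}-\{\mathcal Rf(s)-f(s)\}\Bigr)^+ .
\end{equation}
Suppose first that $g=f+w$, with $w$ nondecreasing and $w(0)=0$. Then $0\le\mathcal Rg-\mathcal Rf\le w$, and so $\mathcal Rg-g\le\mathcal Rf-f$. By \eqref{increment}, $\mathcal Rg-\mathcal Rf$ is nondecreasing. Its variation on $[0,t]$ is therefore at most $w(t)$. In general, let $g-f=w_1-w_2$ be the Jordan decomposition, and compare both $f$ and $g$ with $f+w_1=g+w_2$.
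\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Let $\bar q=\bar q_\mu$. By \eqref{loss}, $\dd k=p\,\dd a$ for a Borel function $0\le p\le1$. Write $\mu=\dd k(s)\,G_s(\dd z)$, where $G_s\ll F$ is a probability for every $s\in[0,T]$; on the exceptional $\dd k$-null set take $G_s=F$. We also write $G_s$ for the distribution function, and $\bar G_s=1-G_s$.

Let $F_\delta$ be $F$ conditioned on $(\delta,\infty)$. Let $\Pi_\delta$ be the Markov kernel that keeps $(s,z)$ if $z>\delta$, and otherwise replaces $z$ by a sample from $F_\delta$. Acting on the second coordinate, it carries $F$ to $F_\delta$.

\emph{Step 1: construction.} We construct a Borel function $0\le p^\delta\le1$ such that, with
\begin{equation}\label{mudelta}
\tilde\mu^\delta=\dd a(s)\,\bigl[(p\wedge p^\delta)(s)\,G_s(\dd z)+(p^\delta-p)^+(s)\,F(\dd z)\bigr],\qquad\mu^\delta=\tilde\mu^\delta\Pi_\delta,
\end{equation}
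the pair $(a,\mu^\delta)$ is admissible. Thus, before $\Pi_\delta$ acts, any customers admitted in excess of the target path receive ordinary service times. The first marginal of $\mu^\delta$ is $\dd k^\delta=p^\delta\,\dd a$.

Suppose $p^\delta$ has been defined on $[0,j\delta]$, starting with $j=0$. Since $\mu^\delta$ lives on $\{z>\delta\}$, the function $d^\delta(t)=\mu^\delta\{s+z\le t\}$ is already determined for $t\le(j+1)\delta\wedge T$. It is nondecreasing, and it is continuous because $\mu^\delta\ll\dd a\otimes F$ and $\dd a$ has no atoms. On this longer interval put $k^\delta=a-\mathcal R(a-d^\delta-c)$. By \eqref{increment}, $0\le\dd k^\delta\le\dd a$. Take for $p^\delta$ on the new piece a density of $\dd k^\delta$ with respect to $\dd a$. After finitely many steps the construction is complete, and \eqref{loss} holds for $\mu^\delta$.

\emph{Step 2: convergence.} The total variation distance between $\mu^\delta$ and $\tilde\mu^\delta$ is at most
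\[
2\tilde\mu^\delta\{z\le\delta\}\le\eps_\delta:=2\mu\{z\le\delta\}+2a(T)F(\delta),
\]
and $\eps_\delta\to0$. Put $\Delta_\delta=|p^\delta-p|$. From \eqref{mudelta},
\[
\tilde\mu^\delta-\mu=\dd a(s)\,\bigl[(p^\delta-p)^+(s)\,F(\dd z)-(p-p^\delta)^+(s)\,G_s(\dd z)\bigr].
\]
By \eqref{loss} and Lemma \ref{TV}, the variation of $k^\delta-k$ on $[0,t]$ is at most that of $d^\delta-d$. Hence
\begin{align*}
\int_0^t\Delta_\delta\,\dd a&\le|\mu^\delta-\mu|\{s+z\le t\}\\
&\le\eps_\delta+\int_0^t\Delta_\delta(s)\max\{G_s(t-s),F(t-s)\}\,\dd a(s).
\end{align*}
Move the last integral to the left side and integrate over $t\in[0,T]$. This gives
\[
\int_0^T\zeta\,\Delta_\delta\,\dd a\le T\eps_\delta,\qquad\text{where}\quad\zeta(s)=\int_0^{T-s}\min\{\bar G_s(z),\bar F(z)\}\,\dd z .
\]
The function $\zeta$ does not depend on $\delta$. It is positive on $[0,T)$, since neither $G_s$ nor $F$ has mass at $0$. As $\Delta_\delta\le1$, for each $\eta>0$ we have
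\[
\int_0^T\Delta_\delta\,\dd a\le T\eps_\delta/\eta+\int_0^T1\{\zeta\le\eta\}\,\dd a .
\]
Letting $\delta\to0$ and then $\eta\to0$ shows that $\int\Delta_\delta\,\dd a\to0$. Thus $\mu^\delta\to\mu$ in total variation, and $\bar q^\delta:=\bar q_{\mu^\delta}\to\bar q$ uniformly.

\emph{Step 3: cost.} Given $s$, the measure $\tilde\mu^\delta$ is a mixture of $G_s$ and $F$. By convexity of the entropy,
\[
H(\tilde\mu^\delta|\dd k^\delta\otimes F)\le\int(p\wedge p^\delta)(s)\,H(G_s|F)\,\dd a(s)\le H(\mu|\dd k\otimes F).
\]
Applying $\Pi_\delta$ to both measures on the left gives the same bound for $H(\mu^\delta|\dd k^\delta\otimes F_\delta)$. Since $\dd F_\delta/\dd F=1/\bar F(\delta)$ on $(\delta,\infty)$,
\begin{equation}\label{cost}
H(\mu^\delta|\dd k^\delta\otimes F)\le H(\mu|\dd k\otimes F)-k^\delta(T)\log\bar F(\delta).
\end{equation}

\emph{Step 4: uniqueness.} Take the measure associated with $\mu^\delta$ in the second half of the proof of Lemma \ref{identify}. On the strip $k^\delta(T)<x\le a(T)$, change its density to $1\{v(u)>\delta\}/\bar F(\delta)$, and call the result $\ell^\delta$. The change adds $-(a(T)-k^\delta(T))\log\bar F(\delta)$ to the entropy. Together with \eqref{cost}, this gives the stated bound on $J(a,\ell^\delta)$. The function $k^\delta$ is still a solution, and $\bar q[k^\delta,\ell^\delta]=\bar q^\delta$.

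Finally, $\ell^\delta\{x\le a(T),\ v(u)\le\delta\}=0$, and any solution $k'$ is bounded by $a(T)$. So $d[k',\ell^\delta](t)$ depends only on $k'$ up to time $t-\delta$. By \eqref{loss} and induction over the intervals $[0,j\delta]$, there is only one solution.
\end{proof}

\section{Renewal Arrivals}\label{SecRenewal}

Let $I_A$ be the functional in Proposition \ref{renewal}. Because $\psi_N$ is finite and convex, the duality theorem for convex integral functionals \cite{Rock71} gives, for $a\in\Dup$,
\begin{equation}\label{rock}
I_A(a)=\sup_{\phi\in C[0,T]}\Bigl\{\int_{[0,T]}\phi\,\dd a-\int_0^T\psi_N(\phi(t))\,\dd t\Bigr\},
\end{equation}
where $\dd a$ has mass $a(0)$ at $0$. In particular, $I_A$ is convex and lower semicontinuous under uniform convergence.

\begin{proof}[Proof of Proposition \ref{renewal}]
It is enough to argue along an arbitrary sequence $\lambda\to\infty$. The polygon through the points $(A_i/\lambda,i/\lambda)$ is within $1/\lambda$ of $N_\lambda/\lambda$. So it suffices to prove the LDP for this polygon, in the space of nondecreasing continuous functions vanishing at $0$.

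Restarting at the first arrival after $t$ and using Chernoff's bound,
\[
P(N_\lambda(t+\delta)-N_\lambda(t)>i)\le P(A_i\le\lambda\delta)\le\exp\{\lambda+i\kappa(-1/\delta)\}.
\]
Take $i=\lfloor\lambda\eps\rfloor$ and a union bound over a grid of mesh $\delta$. Since $\kappa(-1/\delta)\to-\infty$ as $\delta\to0$, the probability that the $\delta$-modulus of continuity exceeds $3\eps$ decays at an exponential rate that tends to $\infty$ as $\delta\to0$. This is the usual criterion for exponential tightness \cite[Chapter 4]{FK06}. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, it remains to show the following for each $a$ in the space. The upper and lower decay rates of the event $E_\eps=\{\|N_\lambda/\lambda-a\|<\eps\}$ both tend to $I_A(a)$ as $\eps\to0$.

\emph{Upper estimate.} Given $\eta>0$, choose points $(t_j,x_j)$, $0\le j\le m$, on the graph of $a$, running from $(0,0)$ to $(T,a(T))$ with $\Delta t_j>0$ and $\Delta x_j\le\eta$. We can arrange that each level $x_j$ with $0<j<m$ lies in $(0,a(T))$ and is attained at only one time, since this fails for only countably many levels. On $E_\eps$, for these $j$, the difference $A_{\lfloor\lambda x_j\rfloor}/\lambda-t_j$ is bounded by a constant that tends to $0$ as $\lambda\to\infty$ and then $\eps\to0$. Also
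\[
A_{\lfloor\lambda(x_m-\eps)^+\rfloor}\le\lambda T<A_{\lceil\lambda(x_m+\eps)\rceil}.
\]
Fix $\gamma_1,\dots,\gamma_m$ with $\kappa(\gamma_j)<\infty$, and cut the sequence $(U_i)$ into blocks at the indices $\lfloor\lambda x_j\rfloor$, $0<j<m$. End the last block at the larger index in the display if $\gamma_m\ge0$, and at the smaller one otherwise. (If $a(T)=0$, only $\gamma_m\ge0$ is needed.) Chernoff's bound for these independent blocks gives
\[
\lim_{\eps\to0}\limsup_{\lambda\to\infty}\frac1\lambda\log P(E_\eps)\le-\sum_{j=1}^m\{\gamma_j\Delta t_j-\kappa(\gamma_j)\Delta x_j\}.
\]
By \eqref{psistar}, the supremum of the sum over the $\gamma_j$ is $I_A(\hat a)$, where $\hat a$ is the polygon through the chosen points. Since $\|\hat a-a\|\le\eta$, lower semicontinuity finishes this part.

\emph{Lower estimate.} Assume $I_A(a)<\infty$. By Jensen's inequality, polygonal interpolation does not increase $I_A$. By \eqref{psistar}, $\psi_N^*(w)=w\kappa^*(1/w)$ for $w>0$, and this is finite at $w_0=1/\kappa'(-1)$. Mixing $a$ with a small multiple of $t\mapsto w_0t$ and using convexity, we reduce to the case in which $a$ is piecewise linear with positive slopes.

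Extend the last piece to $T+\eta$, and subdivide into linear pieces with $\Delta x_j\le\eps/4$. Suppose that, for each $j$, the sum of the $U_i$ over $\lfloor\lambda x_{j-1}\rfloor<i\le\lfloor\lambda x_j\rfloor$ is within $\lambda\eta'$ of $\lambda\Delta t_j$. If $\eta'$ is small enough and $\lambda$ is large, monotonicity shows that $E_\eps$ occurs. Cram\'er's lower bound in $\mathbb R$ needs no moment assumption \cite[Theorem 2.2.3]{DZ}, and it yields
\[
\liminf_{\lambda\to\infty}\frac1\lambda\log P(E_\eps)\ge-\sum_j\Delta x_j\,\kappa^*(\Delta t_j/\Delta x_j)=-I_A(a)-O(\eta).
\]
Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infinite}]
For $c=\infty$, equation \eqref{fluid} says that $a=k$. The first assertion follows by projecting Theorem \ref{main} onto $\bar q$. For the second, write $\theta=(\theta-\phi_\theta)+\phi_\theta$, with $\phi_\theta$ as in \eqref{DV} for $\pi=F$. The expression in braces in \eqref{dual} equals
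\[
\int(\theta-\phi_\theta)\,\dd\mu+\Bigl\{\int\phi_\theta\,\dd k-\int_0^T\psi_N(\phi_\theta(t))\,\dd t\Bigr\}.
\]
Adding a continuous function of $t$ to $\theta$ leaves the first term unchanged and makes $\phi_\theta$ an arbitrary element of $C[0,T]$. So the two terms can be maximized separately. By \eqref{DV} and \eqref{rock}, their suprema are $H(\mu|\dd k\otimes F)$ and $I_A(k)$.
\end{proof}

\section{Examples}\label{SecExamples}

Both examples involve paths that spend time at full capacity, where a coupling with the infinite server queue no longer describes the system. In both, $F$ is arbitrary and $c<\infty$.

\bigskip
\noindent\textbf{Example 1.} (\emph{The state of a $GI/GI/n/n$ loss system}) Take $b=0$ and renewal arrivals, and let $w_*=1/EU_1\in[0,\infty)$. We compute the rate function of $\bar Q_\lambda/\lambda$ alone. For a given $\mu$, let $B=k-d$ be the scaled number of busy servers. By Skorokhod's characterization of the reflection map, \eqref{loss} holds exactly when $B\le c$, the function $a-k$ is nondecreasing, and $a-k$ increases only while $B=c$. So $\dot a=\dot k$ almost everywhere on $\{B<c\}$, and on $\{B=c\}$ the only constraint is $\dot a\ge\dot k$.

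The function $\psi_N^*$ is convex and nonnegative, and it vanishes at $w_*$. Its minimum over $[\dot k,\infty)$ is thus $\psi_N^*(\dot k\vee w_*)$. By the contraction principle, the rate function at $\bar q_\mu$ is
\[
\int_{\{B<c\}}\psi_N^*(\dot k(t))\,\dd t+\int_{\{B=c\}}\psi_N^*(\dot k(t)\vee w_*)\,\dd t+H(\mu|\dd k\otimes F)
\]
if $k$ is absolutely continuous, $k(0)=0$ and $B\le c$. It is infinite otherwise. The second integral shows the effect of the boundary: while the system is full, admitting customers more slowly than they typically arrive costs nothing. Along an optimal arrival path, customers are then lost at rate $(w_*-\dot k)^+$.

\bigskip
\noindent\textbf{Example 2.} (\emph{A long queue in the $M/GI/n$ system}) Take Poisson arrivals of rate $\lambda$, so that $\psi_N^*=h$, and take $m_\lambda=\infty$. We claim that for every $\chi>0$,
\begin{equation}\label{longqueue}
\lim_{\lambda\to\infty}\frac1\lambda\log P\bigl(X_\lambda(T)\ge\lambda(c+\chi)\bigr)=-\min\Bigl\{\int_0^Th(\dot a)\,\dd t+H(\mu|\dd k\otimes F)\Bigr\}.
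\end{equation}
The minimum is over absolutely continuous $a$ with $a(0)=0$, and measures $\mu$, such that
\[
k=\min\{a,\ c+d\},\qquad a(T)-d(T)\ge c+\chi .
\]

The upper bound, and the fact that the minimum is attained, follow from Theorem \ref{main}, because $a(T)-d(T)$ is continuous on $\mathcal Z$. The minimum is finite. Indeed, for $\ell=\Leb$ the inequality $k\le c+k*F$ gives $d(T)\le k(T)\le c\sum_{i\ge0}F^{*i}(T)$ for every $a$, so a linear $a$ of large slope is feasible.

For the lower bound, take a minimizer. By continuity, $a>c+d$ on some interval $[t_1,T]$ with $t_1<T$. Replace $a(t)$ by $a(t)+\eps(t-t_1)^+$. The same $\mu$ remains admissible, and the terminal inequality becomes strict. By dominated convergence, the cost tends to the minimum as $\eps\to0$. Applying \eqref{lower} to the open set $\{a(T)-d(T)>c+\chi\}$ proves \eqref{longqueue}.

The formula also gives information on the most likely paths. Along every minimizer, the arrival rate is constant on each interval during which customers are waiting. To see this, take a subinterval so short that $\min a>c+\max d$ on it, and replace $a$ there by its chord. This preserves admissibility and the value $a(T)$. Since $h$ is strictly convex, it lowers the cost unless $a$ was already linear on the subinterval.

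\end{document}
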